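\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tww}{\operatorname{tww}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Adj}{\operatorname{Adj}_{\prec}}
\newcommand{\lex}{\mathrm{lex}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Rooted directed path graphs are delineated: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Chakraborty, Kim, K\"ohler, Lopes, and Thomass\'e [IPEC '22] proved that
rooted directed path graphs, and hence interval graphs, are effectively
delineated. This means that a class of such graphs has bounded twin-width exactly
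when it is monadically dependent, and that their twin-width has a fixed-parameter
approximation. We give a short proof. A large rank division along a lexicographic
depth-first order leaves a grid inside a single clique, and within that clique the
order is first-order definable on the vertices that we need. No Ramsey-type
argument is used, and a rank-$(12t+4)$ division suffices to transduce every
permutation of size~$t$.
\end{abstract}

\section{Introduction}

Two disjoint vertex sets of a graph $G$ are \emph{inhomogeneous} if both an edge
and a non-edge run between them. A \emph{$d$-sequence} of $G$ starts with the
partition of $V(G)$ into singletons and merges two parts at a time until one part
is left, in such a way that no part is ever inhomogeneous to more than $d$ others.
The \emph{twin-width} $\tww(G)$ is the least $d$ for which a $d$-sequence
exists~\cite{tww1}.

We will obtain such sequences from matrices. Cut the rows of a matrix into $r$
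intervals, and likewise its columns. The result is a \emph{rank-$r$ division} if
each of the $r^2$ zones has at least $r$ distinct rows or at least $r$ distinct
columns. Let $\Adj(G)$ be the adjacency matrix of $G$ along a total order $\prec$.

\begin{theorem}[\cite{tww4}]\label{thm:rank}
There are computable functions $g,\tau$ and an algorithm that, given $G$, $\prec$,
and $r$ such that $\Adj(G)$ has no rank-$r$ division, returns a $g(r)$-sequence of
$G$ in time $\tau(r)\cdot|V(G)|^{O(1)}$.
\end{theorem}

\medskip\noindent\textbf{Delineation.}
Bounded twin-width implies monadic dependence, that is, the impossibility of
encoding all graphs by a first-order transduction. Bonnet, Chakraborty, Kim,
K\"ohler, Lopes, and Thomass\'e~\cite{tww8} call a class \emph{delineated} if the
converse holds for the hereditary closures of all its subclasses. They call it
\emph{effectively delineated} if twin-width can moreover be approximated on it in
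fixed-parameter time.

A \emph{rooted directed path graph} is the intersection graph of a family of
downward paths in a rooted tree. Interval graphs arise when the tree is a path
rooted at one end. We reprove the main theorem of~\cite{tww8}, in its effective
form.

\begin{theorem}[\cite{tww8}]\label{thm:main}
Rooted directed path graphs, and in particular interval graphs, are effectively
delineated. More precisely:
\begin{enumerate}
\item A class of rooted directed path graphs has bounded twin-width if and only if
it is monadically dependent.
\item There are computable functions $f_1,f_2$ and an algorithm that, given a
rooted directed path graph $G$ and an integer $k$, runs in time
$f_1(k)\cdot|V(G)|^{O(1)}$ and either returns an $f_2(k)$-sequence of $G$ or
correctly reports that $\tww(G)>k$.
\end{enumerate}
\end{theorem}

As this class is hereditary, the first item covers the hereditary closure of each
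of its subclasses.

\medskip\noindent\textbf{Earlier work.}
The proof in~\cite{tww8} orders the vertices by a depth-first search of a minimal
tree model, with a lexicographic rule for siblings. It then turns a large rank
division into an explicit obstruction, a semi-induced (generalized) transversal
pair of half-graphs. Interval graphs are treated first. The general argument has
three cases and uses the Erd\H{o}s--Szekeres theorem. Its hardest case needs an
iterated pigeonhole argument and a descent in the tree, which may lead back to the
first case. An obstruction encoding the permutations of size $t$ is obtained from
a division of order $2^{O(t^6\log t)}$.

We know of no other proof for rooted directed path graphs. Related arguments cover
interval and circle graphs~\cite{HP}, $H$-graphs for a fixed forest
$H$~\cite{BBKMP}, and circular-arc graphs~\cite{GKM}. Monadic dependence also
coincides with bounded twin-width for weakly sparse graphs equipped with a tree
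order whose tree has bounded degree~\cite{BLNOS}. In our setting the tree has
unbounded degree, and its order is not part of the structure.

\medskip\noindent\textbf{The new proof.}
We take from~\cite{tww8} the overall plan, the use of a minimal model, and the
lexicographic depth-first order. Looking for a grid of endpoints is also the
approach of Geniet, Kim, and Meijer~\cite{GKM}. Turning a rank division along a
search-tree order into permutations is the approach of Geniet and Thomass\'e for
tournaments~\cite{GT}.

The saving comes from two steps. First, the laminarity of subtrees moves a rank
division into one clique, at the loss of a constant factor. Second, we do not
search that clique for an explicit obstruction. Lexicographic comparison is
first-order expressible, so a formula can recompute the order in which the search
visited two siblings, unless they were tied. Tied siblings that matter turn out to
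contain paths starting at every height of the grid, and one marked path in each
tells which came first. This works whatever the shape of the tree. It bypasses the
transversal pairs of~\cite{tww8}, which Theorem~\ref{thm:main} does not require
and which we do not construct.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. For sets $X,Y$, the notation $X\prec Y$ means that
$x\prec y$ for all $x\in X$ and $y\in Y$. Graphs are finite and non-empty.

\subsection{Transductions and dependence}

A \emph{transduction} $\Phi$ marks a fixed number of arbitrary subsets of its
input. It then defines the domain and the relations of its output by fixed
first-order formulas, which may refer to the marks. We denote by $\Phi(G)$ the set
of possible outputs on $G$, up to isomorphism. Transductions are closed under
composition. A class $\mathcal C$ is \emph{monadically dependent} if there is no
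transduction $\Phi$ such that every graph lies in $\Phi(G)$ for some
$G\in\mathcal C$~\cite{BS}.

\begin{theorem}[\cite{tww1}]\label{thm:trans}
For every transduction $\Phi$ there is a computable function $f$ such that, for
all graphs $G$ and $H\in\Phi(G)$, if $\tww(G)\leq k$ then $\tww(H)\leq f(k)$.
\end{theorem}

The class of all graphs has unbounded twin-width~\cite{tww2}, so classes of
bounded twin-width are monadically dependent.

A \emph{permutation of size $t$} is a set of $t$ elements with two total orders.
The next fact is folklore; a similar argument appears in~\cite{GKM}.

\begin{lemma}\label{lem:perm}
There is a transduction $\Psi$ that, for every $s$, outputs all $s$-vertex graphs
on some permutation of size $s^2$.
\end{lemma}

\begin{proof}
Order $[s]^2$ lexicographically in two ways: by $<_1$, which favours the first
coordinate, and by $<_2$, which favours the second. Mark the pairs $(i,1)$. Two
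pairs have the same first coordinate if and only if the same marked pairs are
$\leq_1$ them. Equality of second coordinates is defined likewise. Given a graph
$H$ on $[s]$, put a further mark on each $(i,j)$ with $ij\in E(H)$. Keep only the
pairs $(i,i)$, and join two of them when a pair with this mark shares its first
coordinate with one and its second coordinate with the other. The output is $H$.
\end{proof}

\subsection{Tree models}

In a rooted tree $T$, we write $q\leq_T q'$ if $q$ is an ancestor of $q'$, possibly
equal to it. Let $L(q)$ be the set of leaves of the subtree rooted at $q$. If
$L(q)$ and $L(q')$ intersect, then $q$ and $q'$ are comparable, and the two sets
are nested.

A family of downward paths $(P_v)_{v\in V(G)}$ representing a rooted directed path
graph $G$ can be computed in polynomial time~\cite{Gavril}. We normalize it as
follows.

\begin{lemma}\label{lem:model}
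In polynomial time one finds a model of $G$ in a tree $T$ whose leaves are the
vertices of $G$, where each $P_v$ runs from an internal node $h(v)$ down to the
leaf $v$, and where every internal node $q$ other than the root satisfies:
\begin{itemize}
\item[\textup{(M1)}] $q=h(w)$ for some vertex $w$;
\item[\textup{(M2)}] some path $P_w$ contains the parent of $q$ but not $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend each $P_v$ downward by a new leaf named $v$. Delete the nodes with no new
leaf below them, as they lie on no path. While there is an edge between two
internal nodes such that every path through one of them also passes through the
other, contract it. This does not change which paths intersect. At the end, some
path contains $q$ but not its parent, and some path contains the parent but
not~$q$.
\end{proof}

Put $I(v)=L(h(v))$, and note that $v\in I(v)$. For distinct vertices $u,v$,
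\begin{equation}\label{eq:adj}
uv\in E(G)\iff u\in I(v)\text{ and }v\in I(u).
\end{equation}
Indeed, a common node of $P_u$ and $P_v$ lies below $h(u),h(v)$ and above $u,v$.
Conversely, if $h(u)$ and $h(v)$ are both ancestors of $u$ and of $v$, then the
lower of the two lies on both paths.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:rdpg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:open}
lists two questions.

\section{Rooted directed path graphs}\label{sec:rdpg}

Fix a rooted directed path graph $G$ with a model as in Lemma~\ref{lem:model}. For
distinct finite sets $S,S'$ of non-negative integers, write $S<_\lex S'$ if the
least element of their symmetric difference belongs to $S$. This is a total order,
and
\begin{equation}\label{eq:trunc}
S\leq_\lex S'\implies S\cap[0,d]\leq_\lex S'\cap[0,d]\qquad\text{for every }d.
\end{equation}
Give each node $q$ the key
\[
\key(q)=\{\dep h(v):v\in L(q)\}.
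\]
Arrange the children of every node from left to right by non-decreasing key,
breaking ties arbitrarily. Let $\prec$ be the resulting left-to-right order of the
leaves. It is computable in polynomial time, and every $L(q)$ is an interval of
$\prec$. The core of the paper is the following statement.

\begin{theorem}\label{thm:core}
There is a transduction $\Phi$, independent of $G$ and $t$, such that if $\Adj(G)$
has a rank-$(12t+4)$ division, then $\Phi(G)$ contains every permutation of
size~$t$.
\end{theorem}

\noindent\textbf{Outline.}
For an internal node $p$, let $K_p$ be the clique $\{v:p\in P_v\}$. We find a grid
in some $K_p$, with rows ordered by the height of $h(v)$ and columns ordered by
$\prec$. We then check that formulas can read the tree from within $K_p$. Finally
we pick a permutation in the grid and define both of its orders.

\subsection{A grid inside a clique}

\begin{lemma}\label{lem:grid}
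Let $n\geq1$. If $\Adj(G)$ has a rank-$4(n+1)$ division, then there are an internal
node $p$ and vertices $v_{i,j}\in K_p$, for $i,j\in[n]$, such that
\[
i<i'\implies h(v_{i,j})<_T h(v_{i',j'})
\qquad\text{and}\qquad
j<j'\implies v_{i,j}\prec v_{i',j'}.
\]
\end{lemma}

\begin{proof}
Let $m=n+1$. As the matrix is symmetric, we may assume that the $2m$-th row part
ends no later than the $2m$-th column part. The first $2m$ row parts and the last
$2m$ column parts are then intervals
\[
A_1\prec\dots\prec A_{2m}\prec B_1\prec\dots\prec B_{2m}.
\]
Say that a vertex $v$ \emph{splits} a set if $I(v)$ meets that set without
containing it. We make two observations.

First, \emph{for all $i,j$, a vertex of $A_i$ splits $B_j$ or a vertex of $B_j$
splits $A_i$}. Otherwise, by~\eqref{eq:adj}, $u\in A_i$ and $v\in B_j$ are adjacent
exactly when $B_j\subseteq I(u)$ and $A_i\subseteq I(v)$. The zone $A_i\times B_j$
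would then have at most two distinct rows and at most two distinct columns.

Second, \emph{if $i<i'$ and $j<j'$, it cannot happen that some $u\in A_i$ splits
$B_j$ while some $v\in B_{j'}$ splits $A_{i'}$}. Otherwise the interval $I(u)$
contains $A_{i'}$ but not $v$, and the interval $I(v)$ meets $A_{i'}$ but does not
contain $u$. So $I(u)$ and $I(v)$ intersect without being nested.

Hence either a vertex of $B_j$ splits $A_i$ for all $i,j\leq m$, or a vertex of
$A_i$ splits $B_j$ for all $i,j>m$. Reversing $\prec$ exchanges these alternatives.
It keeps the sets $L(q)$ intervals, which is all we use here, and it affects the
conclusion only by reversing the index $j$. So assume the first alternative, and
for $i,j\in[m]$ choose $v_{i,j}\in B_j$ splitting~$A_i$.

If $i<i'$, then $I(v_{i,j})$ contains $A_{i'}$, whereas $I(v_{i',j'})$ meets
$A_{i'}$ without containing it. Thus $h(v_{i,j})<_T h(v_{i',j'})$. Let
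$p=h(v_{m,m})$. For $i,j\leq n$ we have $h(v_{i,j})<_T p$ and
$v_{i,j}\in B_j\subseteq I(v_{m,m})=L(p)$. Therefore $v_{i,j}\in K_p$.
\end{proof}

\subsection{Reading the tree from a clique}

Fix an internal node $p$, and partition $V(G)$ into
\[
K=K_p,\qquad U=V(G)\setminus L(p),\qquad W=\{w:p<_T h(w)\}.
\]
The nodes $h(v)$ with $v\in K$ all lie on the path from the root to $p$. For
distinct $u,v\in K$, let $c(u,v)$ be the highest ancestor of $u$ that is not an
ancestor of $v$. The nodes $c(u,v)$ and $c(v,u)$ are siblings, and are proper
descendants of $p$.

\begin{lemma}\label{lem:read}
Let $u,v,x\in K$ with $u\neq v$.
\begin{itemize}
\item[\textup{(a)}] $h(u)<_T h(v)$ if and only if some $w\in U$ is adjacent to $u$
but not to $v$.
\item[\textup{(b)}] $x\in L(c(u,v))$ if and only if $x=u$ or some $w\in W$ is
adjacent to $x$ and $u$ but not to $v$.
\end{itemize}
\end{lemma}

\begin{proof}
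(a) For $w\in U$, the path $P_w$ avoids the subtree of $p$. So $w$ is adjacent to
$y\in K$ exactly when $P_w$ meets the path from $h(y)$ to $p$. This gives the
``if'' direction. Conversely, suppose $h(u)<_T q=h(v)$, and take $w$ given by (M2)
for $q$. Then $P_w$ avoids the subtree of $q$, which contains $p$ and $P_v$. Hence
$w$ is in $U$ and is not adjacent to $v$. It is adjacent to $u$, as both paths
contain the parent of~$q$.

(b) Assume $x\neq u$. By~\eqref{eq:adj}, $w\in W$ is adjacent to $y\in K$ exactly
when $h(w)\leq_T y$. By (M1), the nodes $h(w)$ with $w\in W$ are all the internal
proper descendants of $p$. So the condition says that one of these nodes is an
ancestor of $x$ and $u$ but not of $v$. Any such node is a descendant of $c(u,v)$.
Conversely, if $x\in L(c(u,v))$, then $c(u,v)$ is such a node.
\end{proof}

\subsection{Transducing permutations}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
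Apply Lemma~\ref{lem:grid} with $n=3t$, and define $K,U,W$ from the resulting node
$p$. We use only the first $t$ rows of the grid. For $i\in[t]$ and $j\in[3t]$, put
\[
R_i=\{\dep h(v_{i,1}),\dots,\dep h(v_{i,3t})\},
\qquad
Y_j=\{v_{1,j},\dots,v_{t,j}\}.
\]
Then $R_1<\dots<R_t$ and $Y_1\prec\dots\prec Y_{3t}$. For a node $q\geq_T p$, let
\[
S(q)=\{\dep h(v):v\in K\cap L(q)\}=\key(q)\cap[0,\dep p].
\]
By~\eqref{eq:trunc}, $S$ is non-decreasing for $\leq_\lex$ along the children of
any such node. Call $q$ \emph{full} if $S(q)$ meets every $R_i$. The node $p$ is
full.

Let $\sigma$ be a permutation of $[t]$. Set $x_j=v_{\sigma(j),3j-1}$ and
$X=\{x_1,\dots,x_t\}$. The two orders $u\prec v$ and $h(u)<_T h(v)$ on $X$ form the
permutation $\sigma$. With $U$ and $W$ marked, the second order is definable by
Lemma~\ref{lem:read}(a). It remains to define the first.

\medskip\noindent\textbf{Marking one vertex per row.}
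For $j\in[t]$, let $a_j$ be the lowest full node on the path from $p$ to $x_j$. Let
$Q_j$ be the smallest interval containing $Y_{3j-2}\cup Y_{3j-1}\cup Y_{3j}$. There
is a vertex
\[
d_j\in K\cap L(a_j)\cap Q_j\qquad\text{with}\qquad\dep h(d_j)\in R_j.
\]
If $L(a_j)\subseteq Q_j$, this holds because $a_j$ is full. Otherwise the interval
$L(a_j)$ contains both $x_j$ and a vertex outside $Q_j$. It then contains
$Y_{3j-2}$ or $Y_{3j}$, and we take $v_{j,3j-2}$ or $v_{j,3j}$.

Let $D=\{d_1,\dots,d_t\}$. The two orders agree on $D$:
\begin{equation}\label{eq:diag}
d_1\prec\dots\prec d_t
\qquad\text{and}\qquad
h(d_1)<_T\dots<_T h(d_t).
\end{equation}

\medskip\noindent\textbf{Recovering the order.}
Let $u,v\in X$ be distinct, and put $c=c(u,v)$ and $c'=c(v,u)$. We claim that
$u\prec v$ if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] $S(c)<_\lex S(c')$;
\item[(ii)] there are $d\in D\cap L(c)$ and $d'\in D\cap L(c')$ with
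$h(d)<_T h(d')$.
\end{itemize}
Each condition puts $c$ to the left of its sibling $c'$: the first because $S$ is
non-decreasing, the second by~\eqref{eq:diag}. So each implies $u\prec v$.

Conversely, let $u=x_j$ and $v=x_{j'}$ with $j<j'$, and suppose that (i) fails. As
$S$ is non-decreasing, it takes the same value on $c$, on $c'$, and on all siblings
between them. The column $Y_{3j}$ lies between $u$ and $v$, so each of its vertices
is below one of these siblings. The common value of $S$ therefore meets every
$R_i$, that is, $c$ and $c'$ are both full. By the choice of $a_j$ and $a_{j'}$, we
get $d_j\in L(a_j)\subseteq L(c)$ and $d_{j'}\in L(a_{j'})\subseteq L(c')$. Thus
(ii) holds, and the claim is proved.

\medskip\noindent\textbf{The transduction.}
Mark $U,W,D,X$; the set $K$ is the complement of $U\cup W$. By
Lemma~\ref{lem:read}, fixed formulas compare $h(x)$ with $h(y)$ for $x,y\in K$, and
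test membership in $K\cap L(c)$ and $K\cap L(c')$ given $u$ and $v$. So (ii) is
first-order expressible. So is (i), since it says that some $x\in K\cap L(c)$ has
the following two properties:
\begin{itemize}
\item no $y\in K\cap L(c')$ has $h(y)=h(x)$;
\item for every $y\in K\cap L(c')$ with $h(y)<_T h(x)$, some $x'\in K\cap L(c)$ has
$h(x')=h(y)$.
\end{itemize}
The transduction $\Phi$ outputs $X$ with the two orders just defined. Only the
marks depend on $G$, $t$, and $\sigma$.
\end{proof}

\subsection{Effective delineation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Theta=\Psi\circ\Phi$. By Theorem~\ref{thm:core} and Lemma~\ref{lem:perm},
\begin{equation}\label{eq:all}
\text{if $\Adj(G)$ has a rank-$(12s^2+4)$ division, then $\Theta(G)$ contains all
$s$-vertex graphs.}
\end{equation}

For the first item, we saw that bounded twin-width implies monadic dependence.
Conversely, let $\mathcal C$ be a monadically dependent class of rooted directed
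path graphs. Some graph, say on $s$ vertices, lies in no $\Theta(G)$ with
$G\in\mathcal C$. By~\eqref{eq:all} and Theorem~\ref{thm:rank}, every
$G\in\mathcal C$ has twin-width at most $g(12s^2+4)$.

For the second item, let $f$ be the function of Theorem~\ref{thm:trans} for
$\Theta$. Given $k$, find by exhaustive search a graph $H$ with $\tww(H)>f(k)$, and
put $r=12|V(H)|^2+4$. This is a computable function of $k$ alone. Compute the model
of $G$ and the order $\prec$, and run the algorithm of Theorem~\ref{thm:rank} up to
its time bound. If it produces a $g(r)$-sequence, which can be checked in
polynomial time, return that sequence. Otherwise $\Adj(G)$ has a rank-$r$ division.
Then $H\in\Theta(G)$ by~\eqref{eq:all}, and so $\tww(G)>k$.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:core} has a linear threshold, but $\Phi$ reads vertices outside
the grid. Does a rank division of order polynomial in $t$ also force the explicit
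semi-induced obstructions of order $t$ found in~\cite{tww8}?

Rooted directed path graphs are leaf powers~\cite{BHMW}. Are leaf powers
delineated?

\end{document}
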